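\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\vv}{\varphi}
\newcommand{\iy}{\infty}
\newcommand{\cM}{\mathcal M}
\newcommand{\fM}{\mathfrak M}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf A short proof of local solvability and stability\\[0.1cm]
for the non-self-adjoint inverse Sturm--Liouville problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} Bondarenko proved that the recovery of a non-self-adjoint Sturm--Liouville
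operator from its generalized spectral data is locally solvable and Lipschitz stable, even when
multiple eigenvalues split. We give a short self-contained proof of this theorem. The formula for
the difference of two potentials is treated as an equation for one scalar function and is solved
by the contraction principle. A Wronskian identity and Liouville's theorem then show that the
resulting operator has the prescribed data.

\vspace{0.5cm}

\section{Introduction}

Let $L = L(q,h,H)$ denote the boundary value problem
\begin{gather} \label{eqv}
-y'' + q(x) y = \la y, \quad x \in (0,\pi), \\ \label{bc}
U(y) := y'(0) - h y(0) = 0, \quad V(y) := y'(\pi) + H y(\pi) = 0,
\end{gather}
with a complex-valued $q \in L_2(0,\pi)$ and $h, H \in \mathbb C$. Finitely many eigenvalues of
$L$ may be multiple. Buterin \cite{But07} showed that $L$ is determined by its eigenvalues and
generalized weight numbers or, equivalently, by the principal parts of its Weyl function. Our
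subject is the existence of a nearby problem for slightly perturbed data.

For self-adjoint problems this is classical, see \cite[Theorem~1.6.4]{FY01}. For complex
potentials, perturbations that keep the multiplicities were treated in \cite{BSY13}.
Bondarenko \cite{Bond20} removed this restriction. Her theorem allows a multiple eigenvalue to
split, in which case the individual residues of the Weyl function can be arbitrarily large.

The proof in \cite{Bond20} follows the method of spectral mappings. For every $x$, a linear
equation with a $2 \times 2$ block operator is solved in a space of pairs consisting of a function
on a contour and a bounded sequence. The solution is differentiated in $x$, estimated
componentwise, and inserted into a series that defines the new potential. It then remains to show
that the constructed functions satisfy the new differential equation and that the new problem has
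the required data. For these steps \cite{Bond20} refers to the technique of
\cite[Section~1.6.2]{FY01}. Later papers on related problems modify the linear equation
\cite{Bond24}, treat the multiple and the simple eigenvalues in two stages \cite{CB24}, or use a
Gelfand--Levitan-type equation \cite{Bond25}. All of them first solve a family of linear equations
indexed by $x$ and find the potential afterwards.

We reverse this order. The known reconstruction formula has the shape
\begin{equation} \label{idea}
\tilde q = q - 2w', \quad \tilde h = h - w(0), \quad \tilde H = H + w(\pi), \qquad
w = \mu(\vv \tilde\vv).
\end{equation}
Here $\vv$ and $\tilde\vv$ solve the old and the new differential equations, and $\mu$ is a linear
functional in the spectral variable, built from the difference of the data. We \emph{define}
$\tilde\vv$ as the solution of the initial value problem with the coefficients $\tilde q$,
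$\tilde h$. Then \eqref{idea} is a fixed-point equation for $w \in W_2^1[0,\pi]$, and the
contraction principle gives $\tilde q$, $\tilde h$, $\tilde H$ together with the stability
estimate. No operator has to be inverted, and the smoothness of $\tilde\vv$ and its differential
equation hold by definition. We use no transformation operators, no completeness or basis
theorems, and no theorem on inverse problems.

Several ingredients are borrowed. Formula \eqref{idea} and the transformation \eqref{defPsi} of
the Weyl solution belong to the method of spectral mappings \cite[Section~1.6]{FY01}. Collecting
the low eigenvalues in a contour integral is the idea of \cite{Bond20}. Substituting a formula for
the potential back into the differential equation also has precedents. The closest one known to us
is due to Hald \cite{Hald78}, who used Hochstadt's formula \cite{Hoch73} to reduce a change of
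finitely many eigenvalues of a symmetric potential to a nonlinear system of ordinary differential
equations. Deift and Trubowitz \cite{DT79} used a trace formula similarly in scattering theory.
Other fixed-point formulations appear in \cite{Borg46, RS92, Chel09}, and finite products like the
one in Lemma~\ref{lem:Weyl} occur in \cite{CB24}. Our contribution is the contraction estimate for
\eqref{idea} under the full hypotheses of \cite{Bond20}, and the direct verification that the
fixed point has the prescribed data.

Section~2 states the theorems. Section~3 solves the fixed-point equation, and Section~4 completes
the proofs. Section~5 treats the Dirichlet boundary conditions.

\section{Main Results}

We first recall the elementary facts about the direct problem that will be used
(see \cite{FY01, But07}). Let $\vv(x,\la)$ and $\psi(x,\la)$ solve \eqref{eqv} with
$$
\vv(0,\la) = 1, \quad \vv'(0,\la) = h, \qquad \psi(0,\la) = 0, \quad \psi'(0,\la) = 1.
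$$
They are entire functions of $\la$ with values in $C^1[0,\pi]$. The eigenvalues
$\{\la_n\}_{n \ge 0}$ of $L$, repeated according to multiplicity, are the zeros of
$\Delta(\la) := V(\vv)$. We list them by nondecreasing modulus and keep equal ones adjacent. Let
$m_n$ be the multiplicity of $\la_n$, and let
$S := \{0\} \cup \{ n \ge 1 \colon \la_n \ne \la_{n-1} \}$.

The Weyl solution $\Phi(x,\la)$ of \eqref{eqv} is defined by $U(\Phi) = 1$, $V(\Phi) = 0$, and the
Weyl function is $M(\la) := \Phi(0,\la)$. Thus
\begin{equation} \label{Weyl}
\Phi = \psi + M \vv, \qquad \Delta M = -V(\psi).
\end{equation}
Since $\vv, \psi$ is a fundamental system, $V(\vv)$ and $V(\psi)$ have no common zeros. Hence $M$
has a pole of order exactly $m_n$ at $\la_n$. For $n \in S$, write its principal part as
$\sum_{\nu=0}^{m_n-1} M_{n+\nu} (\la - \la_n)^{-\nu-1}$. With $\rho_n := \sqrt{\la_n}$,
$\arg \rho_n \in [-\frac{\pi}{2}, \frac{\pi}{2})$, one has
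\begin{equation} \label{asympt}
\rho_n = n + O(n^{-1}), \qquad M_n \to 2/\pi, \qquad n \to \iy.
\end{equation}

\begin{ip} \label{ip:M}
Recover $q$, $h$ and $H$ from $G = \{ \la_n, M_n \}_{n \ge 0}$.
\end{ip}

Let $N \ge 0$ be the least integer for which $|\la_N| < |\la_{N+1}|$ and all $\la_n$ with $n > N$
are simple. Fix $r \in (|\la_N|, |\la_{N+1}|)$ and let $\ga_N$ be the positively oriented circle
$|\la| = r$. Set
$$
\cM_N(\la) := \sum_{n \in S, \, n \le N} \; \sum_{\nu=0}^{m_n-1}
\frac{M_{n+\nu}}{(\la - \la_n)^{\nu+1}}.
$$
Given complex numbers $\tilde G = \{ \tilde\la_n, \tilde M_n \}_{n \ge 0}$, with equal
$\tilde\la_n$ adjacent, define $\tilde S$, $\tilde m_n$, $\tilde\rho_n$ and $\tilde{\cM}_N$ by the
same rules. The moduli $|\tilde\la_n|$ need not be monotone. Put
$$
\hat{\cM}_N := \tilde{\cM}_N - \cM_N, \qquad
\xi_n := |\rho_n - \tilde\rho_n| + |M_n - \tilde M_n|.
$$
The main theorem of \cite{Bond20} reads as follows.

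\begin{thm} \label{thm:loc}
For every problem $L$ there are $\de_0 > 0$ and $C > 0$, depending only on $L$ and $\ga_N$, with
the following property. If $0 < \de \le \de_0$ and $\tilde G$ satisfies
\begin{gather} \label{estM}
\max_{\la \in \ga_N} |\hat{\cM}_N(\la)| \le \de, \\ \label{estxi}
\biggl( \sum_{n > N} (n \xi_n)^2 \biggr)^{1/2} \le \de,
\end{gather}
then $\tilde G$ is the data of a problem $\tilde L = L(\tilde q, \tilde h, \tilde H)$ with
$\tilde q \in L_2(0,\pi)$, and
\begin{equation} \label{stab}
\| q - \tilde q \|_{L_2(0,\pi)} + |h - \tilde h| + |H - \tilde H| \le C \de.
\end{equation}
\end{thm}

The second theorem of \cite{Bond20} is a consequence of the first.

\begin{thm} \label{thm:disc}
If the $\tilde\la_n$ are pairwise distinct, then \eqref{estM} in Theorem~\ref{thm:loc} may be
replaced by the following conditions for all $k \in S$, $k \le N$, where
$A_{k,s} := \sum_{j=0}^{m_k-1} (\tilde\la_{k+j} - \la_k)^s \tilde M_{k+j}$:
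\begin{gather*}
|A_{k,s} - M_{k+s}| \le \de \quad (0 \le s < m_k), \qquad
|A_{k,s}| \le \de \quad (m_k \le s \le 2m_k - 2), \\
|\tilde\la_{k+j} - \la_k| \le \de^{1/m_k}, \quad
|\tilde M_{k+j}| \le \de^{(1-m_k)/m_k} \quad (0 \le j < m_k).
\end{gather*}
\end{thm}

\section{Main Equation}

In this section we give \eqref{idea} a precise meaning and solve it. Assume \eqref{estM} and
\eqref{estxi} with $\de \le \de_0 \le 1$. The constants $C$, and those in $O$-terms, depend only
on $L$ and $\ga_N$ unless stated otherwise. By \eqref{asympt}, \eqref{estxi} and the
Cauchy--Schwarz inequality,
\begin{equation} \label{tail}
\sum_{n > N} \xi_n \le C\de; \qquad
|M_n| + |\tilde M_n| \le C, \quad |\rho - n| \le \frac{C}{n}
\quad \text{for } \rho \in [\rho_n, \tilde\rho_n], \ n > N.
\end{equation}
Our candidate for the new Weyl function is the meromorphic function
\begin{equation} \label{deffM}
\fM(\la) := M(\la) + \hat{\cM}_N(\la) + \sum_{n > N}
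\biggl( \frac{\tilde M_n}{\la - \tilde\la_n} - \frac{M_n}{\la - \la_n} \biggr).
\end{equation}
By construction, its principal parts are those prescribed by $\tilde G$.

\begin{lem} \label{lem:poles}
If $\de_0$ is small, then $\tilde\la_n$ lies inside $\ga_N$ for $n \le N$ and outside $\ga_N$ for
$n > N$, and each $\tilde\la_n$ is a pole of $\fM$ of order exactly $\tilde m_n$.
\end{lem}

\begin{proof}
By \eqref{asympt} and \eqref{estxi}, for small $\de_0$ the points $\tilde\la_n$, $n > N$, are
distinct, lie outside $\ga_N$, and have $\tilde M_n \ne 0$. It therefore suffices to show that
$\tilde{\cM}_N$ has at least $N+1$ poles inside $\ga_N$, counted with their orders.

The bilinear form $\oint_{\ga_N} p_1 p_2 \cM_N \, d\la$ on polynomials of degree at most $N$ is
nondegenerate. Indeed, if $p_1 \ne 0$, then $p_1 \cM_N$ has between $1$ and $N+1$ poles, and $p_2$
can be chosen to leave exactly one simple pole. By \eqref{estM}, for small $\de_0$ the form with
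$\tilde{\cM}_N$ in place of $\cM_N$ is nondegenerate too. If $\tilde{\cM}_N$ had at most $N$ poles
inside $\ga_N$, a polynomial cancelling them would lie in the kernel of this form.
\end{proof}

Let $a := \sqrt r + 2 + \sup_n |\mathrm{Im}\, \rho_n|$ and
$\Omega := \{ z = \rho^2 \colon |\mathrm{Im}\, \rho| \le a \}$. This closed parabolic region
contains the disc $|z| \le r$ and all $\la_n$, $\tilde\la_n$. For a function $f(z)$ holomorphic
near $\Omega$ with values in a Banach space, put
\begin{equation} \label{defmu}
\mu(f) := \frac{1}{2\pi i} \oint_{\ga_N} \hat{\cM}_N(z) f(z) \, dz
+ \sum_{n > N} \bigl( \tilde M_n f(\tilde\la_n) - M_n f(\la_n) \bigr).
\end{equation}
The functional $\mu$ always acts in the variable $z = \rho^2$, and primes denote derivatives in
$x$. The $n$-th term of the series equals
\begin{equation} \label{term}
(\tilde M_n - M_n) f(\tilde\la_n)
+ M_n \int_{\rho_n}^{\tilde\rho_n} \frac{d}{d\rho} f(\rho^2) \, d\rho.
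\end{equation}
Unit discs centred on the segment $[\rho_n, \tilde\rho_n]$ lie in the strip
$|\mathrm{Im}\, \rho| \le a$. So, by Cauchy's inequality, the norm of \eqref{term} is at most
$C \xi_n \sup_\Omega \|f\|$. Thus for bounded $f$ the series converges absolutely, and
\begin{equation} \label{estmu}
\| \mu(f) \| \le C \de \, \sup_{z \in \Omega} \| f(z) \|.
\end{equation}

We shall apply \eqref{estmu} to products of solutions, using the following standard estimates.

\begin{lem} \label{lem:ode}
For $j = 1,2,3$, let $\|q_j\|_{L_2} + |h_j| \le R$, and let $y_j$ solve $-y'' + q_j y = z y$,
$y(0) = 1$, $y'(0) = h_j$. Put $d := \|q_1 - q_2\|_{L_2} + |h_1 - h_2|$. Then, for
$z = \rho^2 \in \Omega$ and $x \in [0,\pi]$,
\begin{equation} \label{esty}
|y_j| \le C, \quad |y_j'| \le C(1 + |\rho|), \quad
(1 + |\rho|)\,|y_1 - y_2| + |y_1' - y_2'| \le C d,
\end{equation}
where $C = C(R,a)$. Consequently,
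\begin{equation} \label{estprod}
\| y_3 (y_1 - y_2) \|_{C^1[0,\pi]} \le C d.
\end{equation}
\end{lem}

\begin{proof}
The function $\sigma(x) := \rho^{-1} \sin \rho x$ satisfies
$(1 + |\rho|) |\sigma| + |\sigma'| \le C$, and
\begin{align*}
y_j(x) & = \cos \rho x + h_j \sigma(x) + \int_0^x \sigma(x-t) \, q_j y_j \, dt, \\
(y_1 - y_2)(x) & = (h_1 - h_2) \sigma(x)
+ \int_0^x \sigma(x-t) \bigl( (q_1 - q_2) y_1 + q_2 (y_1 - y_2) \bigr) dt.
\end{align*}
Gronwall's inequality gives $|y_j| \le C$ and then $|y_1 - y_2| \le Cd/(1 + |\rho|)$.
Differentiating the two equations gives the rest of \eqref{esty}. The product rule yields
\eqref{estprod}.
\end{proof}

Let $B$ be the closed unit ball of $W_2^1[0,\pi]$. For $w \in B$, let $\vv_w(x,z)$ be the solution
of
$$
-y'' + (q - 2w') y = z y, \qquad y(0) = 1, \quad y'(0) = h - w(0).
$$
Our \emph{main equation} is
\begin{equation} \label{main}
w = T(w), \qquad T(w) := \mu(\vv \vv_w).
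\end{equation}

\begin{lem} \label{lem:fix}
For $w \in B$, the series defining $T(w)$ converges in $W_2^1[0,\pi]$. If $\de_0$ is small, then
\eqref{main} has a unique solution $w \in B$, and $\| w \|_{W_2^1} \le C\de$.
\end{lem}

\begin{proof}
With $c := \cos \rho x$, write
$$
\vv \vv_w = c^2 + \bigl[ \vv (\vv_w - c) + c (\vv - c) \bigr].
$$
Since $c$ is the solution for zero coefficients, \eqref{estprod} shows that the bracket is bounded
in $C^1[0,\pi]$, uniformly in $z \in \Omega$ and $w \in B$. By \eqref{estmu}, its contribution to
$T(w)$ converges in $C^1[0,\pi]$ and has norm $O(\de)$.

Also by \eqref{estmu}, $\mu(c^2)$ converges in $C[0,\pi]$ and is $O(\de)$. Termwise
differentiation turns it into $\mu(f)$ with $f = -\rho \sin 2\rho x$. The contour integral in
$\mu(f)$ is $O(\de)$. For $\rho \in [\rho_n, \tilde\rho_n]$, \eqref{tail} gives
$f = -n \sin 2nx + O(1)$ and $df/d\rho = -2nx \cos 2nx + O(1)$. Hence the term \eqref{term} equals
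$$
-n (\tilde M_n - M_n) \sin 2nx - 2n M_n (\tilde\rho_n - \rho_n) \, x \cos 2nx + O(\xi_n),
$$
uniformly in $x$. Each of the systems $\{ \sin 2nx \}$ and $\{ \cos 2nx \}$ is orthogonal on
$(0,\pi)$. So, by \eqref{estxi} and \eqref{tail}, the sum of these terms converges in $L_2(0,\pi)$
and has norm $O(\de)$. This proves the convergence claim and the bound
$\| T(w) \|_{W_2^1} \le C\de$.

Finally, for $v, w \in B$, the estimates \eqref{estmu} and \eqref{estprod} give
$$
\| T(w) - T(v) \|_{C^1} = \bigl\| \mu \bigl( \vv (\vv_w - \vv_v) \bigr) \bigr\|_{C^1}
\le C \de \, \| w - v \|_{W_2^1}.
$$
Thus, for small $\de_0$, the map $T$ is a contraction of $B$ into itself.
\end{proof}

\section{Proofs}

Fix $\de_0$ as in Lemmas~\ref{lem:poles} and~\ref{lem:fix}, let $w$ solve \eqref{main}, and put
$$
\tilde q := q - 2w', \qquad \tilde h := h - w(0), \qquad \tilde H := H + w(\pi).
$$
Then \eqref{stab} holds by Lemma~\ref{lem:fix}. The symbols $\tilde U$, $\tilde V$, $\tilde\vv$,
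$\tilde\psi$, $\tilde\Delta(\la)$ and $\tilde M(\la)$ will refer to the problem
$\tilde L := L(\tilde q, \tilde h, \tilde H)$, whereas $\tilde\la_n$ and $\tilde M_n$ remain the
given numbers. In particular, $\tilde\vv = \vv_w$ and $w = \mu(\vv \tilde\vv)$. We have to prove
that $\tilde M = \fM$.

\begin{lem} \label{lem:id}
For $\la \notin \Omega$,
\begin{equation} \label{id}
\Delta(\la) \tilde\Delta(\la) \bigl( \fM(\la) - \tilde M(\la) \bigr) = g(\la), \qquad
g(\la) := \mu \biggl( \frac{\Delta(z) \tilde\Delta(z)}{\la - z} \biggr).
\end{equation}
\end{lem}

\begin{proof}
Fix $\la \notin \Omega$; the bounds in this proof may depend on $\la$. Abbreviate
$\Phi = \Phi(x,\la)$, $\vv = \vv(x,z)$, $\tilde\vv = \tilde\vv(x,z)$, and define
\begin{equation} \label{defPsi}
E := \frac{\Phi \vv' - \Phi' \vv}{\la - z}, \qquad u := E \tilde\vv, \qquad
\Psi := \Phi - \mu(u).
\end{equation}
Since $E' = \Phi \vv$, we have $u' = \Phi \vv \tilde\vv + E \tilde\vv'$ and
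\begin{equation} \label{u2}
u'' = (\Phi \vv \tilde\vv)' + \Phi \vv \tilde\vv' + (\tilde q - z) u
= (\tilde q - \la) u + 2 \Phi \, (\vv \tilde\vv)',
\end{equation}
where the last step uses $(\la - z) u = (\Phi \vv' - \Phi' \vv) \tilde\vv$.

By \eqref{esty}, $E = O((1 + |\rho|)^{-1})$ on $\Omega$. So $u$ and $u'$ are bounded, and the
series $\mu(u)$ converges in $C^1[0,\pi]$. By \eqref{u2} and Lemma~\ref{lem:fix}, the series of
second derivatives converges in $L_2(0,\pi)$. As $\mu(\vv \tilde\vv) = w$, we obtain
$$
\Psi' = \Phi' - w \Phi - \mu(E \tilde\vv'), \qquad
\Psi'' = (q - \la) \Phi - (\tilde q - \la) \mu(u) - 2 w' \Phi = (\tilde q - \la) \Psi.
$$

At the left end, $E(0,z) = -1/(\la - z)$ because $U(\Phi) = 1$. The rational function
$\hat{\cM}_N$ vanishes at infinity and has all its poles inside $\ga_N$. Hence Cauchy's formula
and \eqref{deffM} give
$$
\Psi(0) = M(\la) + \mu \Bigl( \frac{1}{\la - z} \Bigr) = \fM(\la).
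$$
Moreover, $\tilde U(\Psi) = U(\Phi) - \mu \bigl( E(0,z) \tilde U(\tilde\vv) \bigr) = 1$.
Therefore $\Psi = \tilde\psi(\cdot,\la) + \fM(\la) \tilde\vv(\cdot,\la)$, and \eqref{Weyl} for
$\tilde L$ yields
$$
\tilde V(\Psi) = \tilde\Delta(\la) \bigl( \fM(\la) - \tilde M(\la) \bigr).
$$

At the right end, $E(\pi,z) = \Phi(\pi,\la) \Delta(z)/(\la - z)$ because $V(\Phi) = 0$. For
$z = \la$ the Wronskian $\Phi \vv' - \Phi' \vv$ is constant in $x$, so
$\Phi(\pi,\la) \Delta(\la) = -1$. Consequently,
$$
\tilde V(\Psi) = V(\Phi) - \mu \bigl( E(\pi,z) \tilde\Delta(z) \bigr) = g(\la)/\Delta(\la).
$$
Comparing the two expressions for $\tilde V(\Psi)$ proves \eqref{id}.
\end{proof}

\begin{lem} \label{lem:Weyl}
The Weyl function $\tilde M$ of $\tilde L$ coincides with $\fM$.
\end{lem}

\begin{proof}
Since $\Delta(\la_n) = 0$,
$$
g(\la) = \frac{1}{2\pi i} \oint_{\ga_N}
\frac{\hat{\cM}_N(z) \Delta(z) \tilde\Delta(z)}{\la - z} \, dz
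+ \sum_{n > N} \frac{b_n}{\la - \tilde\la_n}, \qquad
b_n := \tilde M_n \Delta(\tilde\la_n) \tilde\Delta(\tilde\la_n).
$$
By \eqref{esty} with $y_2 = \cos \rho x$, both $\Delta(\rho^2)$ and $\tilde\Delta(\rho^2)$ equal
$-\rho \sin \rho\pi + O(1)$ on $\Omega$. So $\tilde\Delta(\tilde\la_n) = O(1)$ by \eqref{tail},
and $\Delta(\tilde\la_n) = \Delta(\tilde\la_n) - \Delta(\la_n) = O(n \xi_n)$ by Cauchy's
inequality in $\rho$. Thus
\begin{equation} \label{estb}
|b_n| + |\la_n - \tilde\la_n| \le C n \xi_n, \qquad n > N.
\end{equation}
In particular, $g$ is meromorphic in $|\la| > r$, and \eqref{id} extends to this domain. Also, the
product
$$
P(\la) := \prod_{n \ge 0} \frac{\la - \tilde\la_n}{\la - \la_n}
= \prod_{n \ge 0} \biggl( 1 + \frac{\la_n - \tilde\la_n}{\la - \la_n} \biggr)
$$
converges, and $P\Delta$ is an entire function with the zeros $\tilde\la_n$, multiplicities
included. Hence $P \Delta \fM$ is entire, and so is $\tilde\Delta \tilde M$ by \eqref{Weyl}. It
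follows that
$$
F := P \Delta \tilde\Delta \, (\fM - \tilde M)
$$
is entire, and $F = P g$ for $|\la| > r$.

Let $|\la| = (k + \frac12)^2$ with a large integer $k$. Both $\la_n$ and $\tilde\la_n$ equal
$n^2 + O(1)$, and $|(k + \frac12)^2 - n^2| \ge (k+n)/2$. So $|\la - \la_n|$ and
$|\la - \tilde\la_n|$ are at least $(k+n)/4$ for all $n \ge 0$. By \eqref{estb} and the
convergence of $\sum \xi_n$,
$$
|g(\la)| + \sum_{n \ge 0} \biggl| \frac{\la_n - \tilde\la_n}{\la - \la_n} \biggr|
\le \frac{C}{k} + C \sum_{n > N} \frac{n}{k+n} \, \xi_n \to 0, \qquad k \to \iy.
$$
Thus $g \to 0$ and $P \to 1$ uniformly on these circles. The maximum principle and Liouville's
theorem give $F \equiv 0$, that is, $\tilde M = \fM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
The eigenvalues of $\tilde L$ are the poles of $\tilde M$, and their multiplicities are the orders
of these poles. By Lemmas~\ref{lem:poles} and~\ref{lem:Weyl}, they are exactly the numbers
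$\tilde\la_n$, and the principal parts have the coefficients $\tilde M_n$. So $\tilde G$ is the
data of $\tilde L$. The estimate \eqref{stab} was obtained above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
We follow the reduction in \cite{Bond20}. Take $\de_0$ so small that
$\de_0^{1/m_k} \le \frac12 \mathrm{dist}(\la_k, \ga_N)$ for all $k \le N$. For $k \in S$,
$k \le N$, and $\la \in \ga_N$, we have
$$
\sum_{j=0}^{m_k-1} \frac{\tilde M_{k+j}}{\la - \tilde\la_{k+j}}
= \sum_{s \ge 0} \frac{A_{k,s}}{(\la - \la_k)^{s+1}}.
$$
If $s \ge 2m_k - 1$, then $|A_{k,s}| \le m_k \de \cdot \de^{(s - 2m_k + 1)/m_k}$, so these terms
add up to $O(\de)$. By hypothesis, the sum of the other terms differs from the principal part of
$M$ at $\la_k$ by $O(\de)$. Hence $|\hat{\cM}_N| \le C\de$ on $\ga_N$, and Theorem~\ref{thm:loc}
applies with $\max(C,1) \de$ in place of $\de$.
\end{proof}

\section{Case of Dirichlet Boundary Conditions}

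The same argument gives the Dirichlet versions stated in \cite[Section~5]{Bond20}. Consider
\eqref{eqv} with $y(0) = y(\pi) = 0$. Take $h = 0$ in the definition of $\vv$, and set
$$
\Delta(\la) := \psi(\pi,\la), \qquad M(\la) := -\vv(\pi,\la)/\Delta(\la), \qquad
\Phi := \vv + M \psi,
$$
so that $\Phi(0,\la) = 1$, $\Phi(\pi,\la) = 0$ and $M(\la) = \Phi'(0,\la)$. The data
$\{ \la_n, M_n \}$ and the objects $N$, $\ga_N$, $\hat{\cM}_N$ are defined as before, with indices
starting from $1$. Now $\rho_n = n + O(n^{-1})$ and $n^{-2} M_n \to -2/\pi$, and we put
$\xi_n := |\rho_n - \tilde\rho_n| + n^{-2} |M_n - \tilde M_n|$.

\begin{thm}
With this notation, Theorems~\ref{thm:loc} and~\ref{thm:disc} hold for the Dirichlet problem, with
\eqref{stab} replaced by $\| q - \tilde q \|_{L_2(0,\pi)} \le C\de$.
\end{thm}

\begin{proof}
We list the changes. In \eqref{tail} we now have $|M_n| + |\tilde M_n| \le C n^2$. On compact
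sets, the terms of \eqref{deffM} are $O(\xi_n)$ for large $n$, so $\fM$ is still meromorphic.
Lemma~\ref{lem:poles} is proved with $N$ poles and polynomials of degree less than $N$. Formula
\eqref{term} gives \eqref{estmu} with $\sup_\Omega (1 + |\rho|)^2 \|f\|$ on the right. For the
initial conditions $y(0) = 0$, $y'(0) = 1$, the free term of the first integral equation in
Lemma~\ref{lem:ode} is $\sigma$. So the bounds \eqref{esty} gain a factor $(1 + |\rho|)^{-1}$, and
\eqref{estprod} gains the required factor $(1 + |\rho|)^{-2}$.

Put $T(w) := -\mu(\psi \psi_w)$, where $\psi_w$ is the solution $\psi$ for the potential
$q - 2w'$. In Lemma~\ref{lem:fix}, replace $c$ by $\sigma$. Then $f = \rho^{-1} \sin 2\rho x$, and
the term \eqref{term} equals
$$
n^{-1} (\tilde M_n - M_n) \sin 2nx + 2 n^{-1} M_n (\tilde\rho_n - \rho_n) \, x \cos 2nx
+ O(\xi_n).
$$
Both coefficients are again $O(n\xi_n)$. We obtain a fixed point with
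$\| w \|_{W_2^1} \le C\de$ and set $\tilde q := q - 2w'$.

In Lemma~\ref{lem:id}, define $E$ and $u$ with $\psi, \tilde\psi$ in place of $\vv, \tilde\vv$,
and let $\Psi := \Phi + \mu(u)$. Both $u$ and $u'$ are $O((1 + |\rho|)^{-2})$, and \eqref{u2}
again gives $\Psi'' = (\tilde q - \la) \Psi$. From
$$
E(0,z) = \frac{1}{\la - z}, \qquad E(\pi,z) = \frac{\Delta(z)}{\Delta(\la) (\la - z)}
$$
we get $\Psi(0) = 1$, $\Psi'(0) = \fM(\la)$ and $\Psi(\pi) = g(\la)/\Delta(\la)$. The first two
equalities imply $\Psi(\pi) = \tilde\Delta(\la) (\fM(\la) - \tilde M(\la))$, so \eqref{id} holds.

Finally, $\Delta$ and $\tilde\Delta$ are $O((1 + |\rho|)^{-1})$ on $\Omega$. Hence
$\Delta(\tilde\la_n) = O(\xi_n/n)$ and $b_n = O(\xi_n)$. Thus \eqref{estb} holds, and the rest of
Section~4 is unchanged.
\end{proof}

\end{document}
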